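\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{satz}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\heading}[1]{\par\vspace{0.9cm}\refstepcounter{section}%
\centerline{\large\bf \thesection. #1}\nopagebreak\vspace{0.5cm}\nopagebreak}
\newcommand{\bcite}[1]{\textbf{\cite{#1}}}
\newcommand{\pcite}[2]{\textbf{\cite[\textnormal{#1}]{#2}}}
\newcommand{\eop}{\hfill $\blacksquare$\par\vspace{0.3cm}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Val}{\mathbf{Val}}
\newcommand{\MVal}{\mathbf{MVal}}
\newcommand{\PVal}{\mathbf{PVal}}

\begin{document}

\sloppy

\begin{center}
\begin{Large} Orthoschemes and the Log-Concavity \\[0.2cm] of Minkowski Valuations \end{Large}
\end{center}
\begin{center}
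Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\footnotesize \noindent {\bf Abstract.} An elementary proof is given of the
Brunn--Minkowski and Orlicz Brunn--Minkowski inequalities for Minkowski
valuations due to Berg, Parapatits, Schuster, and Weberndorfer, together with
their equality conditions. A dissection of one simplex and a count of
dimensions take the place of the integral representation of Minkowski
valuations. No use is made of smooth or generalized valuations, the
Irreducibility Theorem, or the Klain--Schneider theorem.}
\end{quote}

\heading{Introduction}

Each intrinsic volume $V_j$ is a log-concave function on convex bodies in
$\R^n$, that is,
\begin{equation} \label{bm}
V_j((1-\lambda)K+\lambda L) \geq V_j(K)^{1-\lambda}V_j(L)^{\lambda}, \qquad 0<\lambda<1.
\end{equation}
For $j=n$, this is the Brunn--Minkowski inequality. Lutwak \bcite{Lut93} showed
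that the intrinsic volumes of the projection bodies of $K$ are log-concave
functions of $K$ as well. Projection body maps are Minkowski valuations, a point
of view developed by Ludwig \bcite{Lud02}, and Lutwak's inequalities were
extended in \bcite{Sch06,Sch10,ABS,PS} to increasingly large classes of Minkowski
valuations that commute with rotations. A theorem of Berg, Parapatits, Schuster,
and Weberndorfer \bcite{BPSW} contains all of these extensions, determines the
cases of equality, and covers Orlicz addition.

The difficulty in each of these results lies in an identity which moves a
Minkowski valuation from one argument of a mixed volume to another. In
\bcite{BPSW} it is derived from the convolution representation of smooth
Minkowski valuations \bcite{SW}. This representation depends, through \bcite{ABS},
on Alesker's Irreducibility Theorem \bcite{Ale01}. Brauner, Hofst\"atter, and
Ortega-Moreno \bcite{BHO} later found a more elementary path to the
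representation. They start from the classification of simple valuations by Klain
\bcite{Kla95} and Schneider \bcite{Schn96}, prove an analogue for valuations
invariant under the rotations about an axis, and then extend integral kernels
from subspaces by means of spherical projections. Combining their work with
\bcite{BPSW} gives the simplest earlier proof known to us.

In this article we prove the identity without a representation theorem for
Minkowski valuations and without the Klain--Schneider theorem. Adding a segment
to a convex body turns a valuation of degree $j$ in $\R^n$ into one of degree
$j-1$ in $\R^{n-1}$. By dissecting a suitably placed orthoscheme, we show that
this step loses no information about rotation equivariant valuations. Repeating
it leads to degree one, where valuations are linear maps, and a count of
dimensions finishes the argument. From the theory of valuations we take only
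three classical facts: additivity under dissections, McMullen's polynomial
expansion, and Hadwiger's characterization of the intrinsic volumes.

\heading{Statement of principal results}

We write $\K^n$ for the set of convex bodies (non-empty compact convex sets) in
$\R^n$ with the Hausdorff metric, $B$ for the unit ball, and $h(K,\cdot)$ for the
support function of $K$. Unless stated otherwise, $n \geq 3$. A map $\phi$ on
$\K^n$ is a {\it valuation} if
\[\phi(K)+\phi(L)=\phi(K\cup L)+\phi(K\cap L)\]
for all $K,L$ with convex union, and it has {\it degree} $j$ if
$\phi(tK)=t^j\phi(K)$ for $t>0$. Valuations with values in $\K^n$, equipped with
Minkowski addition, are called {\it Minkowski valuations}. The {\it trivial} one
has the constant value $\{o\}$.

Let $\Val_j(\R^n)$ be the space of continuous, translation invariant, real
valued valuations of degree $j$. Let $\MVal_j$ be the set of continuous,
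translation invariant, $\SO(n)$ equivariant Minkowski valuations of degree $j$.
Parapatits and Schuster \bcite{PS} discovered that
\begin{equation} \label{deflambda}
h((\Lambda\Psi)(K),\cdot)=\left.\frac{d}{dt}\right|_{t=0}h(\Psi(K+tB),\cdot)
\end{equation}
defines a map $\Lambda:\MVal_m\to\MVal_{m-1}$. We include a proof in Section 5.

\vspace{0.3cm}

\noindent {\bf Definition} \emph{Let $2\leq j\leq n-1$, $0\leq r\leq n-1$, and
$m=\max\{j,r\}$. We denote by $\mathbf{M}_{j,r}$ the closure of
$\Lambda^{m-j}(\MVal_m)$ in $\MVal_j$ with respect to pointwise convergence.}

\vspace{0.3cm}

In particular, $\mathbf{M}_{j,r}=\MVal_j$ for $r\leq j$. The class $\MVal_{j,r}$
of \bcite{BPSW} is defined in the same way, but with smooth members of $\MVal_m$
and uniform convergence on compact sets. It is therefore contained in
$\mathbf{M}_{j,r}$, and the next two statements include Theorems 4 and 5 of
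\bcite{BPSW} in full.

\begin{satz} \label{main} Suppose that $1\leq i\leq n$, $2\leq j\leq n-1$, and
that $\Phi\in\mathbf{M}_{j,i-1}$ is non-trivial. For $K,L\in\K^n$ with interior
points and $0<\lambda<1$,
\[V_i(\Phi((1-\lambda)K+\lambda L))\geq V_i(\Phi K)^{1-\lambda}V_i(\Phi L)^{\lambda}.\]
Equality holds precisely when $L$ is a translate of $K$.
\end{satz}

Let $\varphi:[0,\infty)\to[0,\infty)$ be convex with $\varphi(0)=0$ and
$\varphi(1)=1$. For $K,L\in\K^n$ containing the origin, the Orlicz combination
$K+_{\varphi,\lambda}L$ of Gardner, Hug, and Weil \bcite{GHW} is the convex body
whose support function at $u$ is
\begin{equation} \label{deforlicz}
\inf\left\{\alpha>0:(1-\lambda)\,\varphi\!\left(\frac{h(K,u)}{\alpha}\right)
+\lambda\,\varphi\!\left(\frac{h(L,u)}{\alpha}\right)\leq 1\right\}.
\end{equation}

\begin{satz} \label{orlicz} Let $i$, $j$, and $\Phi$ be as in Theorem \ref{main}.
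For $K,L\in\K^n$ containing the origin and $0<\lambda<1$,
\[V_i(\Phi(K+_{\varphi,\lambda}L))\geq V_i(\Phi K)^{1-\lambda}V_i(\Phi L)^{\lambda}.\]
If $\varphi$ is strictly convex and $K$ and $L$ have interior points, then
equality holds precisely when $K=L$.
\end{satz}

It was conjectured in \bcite{PS} that the inequality of Theorem \ref{main} holds
on all of $\MVal_j$ for every $i$. We do not address this conjecture. For its
recent confirmation in the case of mean section operators, see \bcite{BO,BOS}.

The main step of our proof is the following criterion. Given a unit vector
$e\in\R^d$, a valuation is called {\it zonal} with axis $e$ if it is invariant
under all elements of $\SO(d)$ that fix $e$.

\begin{satz} \label{vanish} Let $d\geq 1$, $j\geq 2$, and let
$\nu\in\Val_j(\R^d)$ be zonal with axis $e$. Suppose that
\begin{equation} \label{hyp}
\nu(K+I)=\nu(K)
\end{equation}
for every $K\in\K^d$ and every segment $I$ which is orthogonal both to $e$ and to
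the affine hull of $K$. Then $\nu=0$.
\end{satz}

The closest earlier result is the zonal Klain--Schneider theorem of \bcite{BHO},
by which a zonal valuation of degree $j$ is determined by its restriction to a
$(j+1)$-dimensional subspace containing the axis. The idea of restricting to such
subspaces and going back to degree one is taken from there. The two dissections
we use come from proofs of Hadwiger's theorem (see \bcite{Had57,Che04}, and
\bcite{Kno26} for a recent application). What we add is that the orthoschemes can
be chosen with their first edge parallel to the axis, so that the rotations about
the axis suffice.

Sections 3 and 4 contain the classical results we quote and the proof of Theorem
\ref{vanish}. In Section 5 we deduce the identity mentioned in the introduction.
In Section 6 we obtain Theorems \ref{main} and \ref{orlicz} from a single
inequality.

\heading{Background material}

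This section lists the facts that are used without proof. They are not restricted
to $n\geq 3$. General references are the books by Schneider \bcite{Schn14} and,
for spherical harmonics, by Groemer \bcite{Gro96}.

The area measure $S_j(K,\cdot)$, $0\leq j\leq n-1$, is a weakly continuous,
translation invariant, $\mathrm{O}(n)$ equivariant valuation of degree $j$ in $K$.
For $j\geq 1$, the Steiner formula gives
\begin{equation} \label{steiner}
\left.\frac{d}{dt}\right|_{t=0}S_j(K+tB,\cdot)=j\,S_{j-1}(K,\cdot).
\end{equation}
For $1\leq i\leq n$, we use the mixed volumes
\begin{equation} \label{defw}
W_{n-i}(K,L)=V(K[i-1],B[n-i],L)=\frac1n\int_{S^{n-1}}h(L,u)\,dS_{i-1}(K,u).
\end{equation}
They are continuous and monotone in both bodies. The number
$W_{n-i}(K)=W_{n-i}(K,K)$ is a fixed positive multiple of $V_i(K)$, and it is
positive exactly when $\dim K\geq i$.

We need two inequalities (see \pcite{Sections 7.3, 7.4, and 7.6}{Schn14}). The
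first is Minkowski's inequality
\begin{equation} \label{mink}
W_{n-i}(K,L)^i\geq W_{n-i}(K)^{i-1}W_{n-i}(L).
\end{equation}
If $i\geq 2$ and $\dim K,\dim L\geq i$, then equality forces $K$ and $L$ to be
homothetic. The second is the general Brunn--Minkowski inequality: for
$1\leq j\leq n-1$ and $K,L,N\in\K^n$,
\begin{equation} \label{genbm}
W_{n-1-j}((1-\lambda)K+\lambda L,N)\geq W_{n-1-j}(K,N)^{1-\lambda}W_{n-1-j}(L,N)^{\lambda}.
\end{equation}
The choice $N=B$ gives (\ref{bm}). If $j\geq 2$ and $K$ and $L$ have interior
points, then equality in (\ref{bm}) forces $L$ to be a translate of $K$.

If $\nu$ is a valuation, then so is $K\mapsto\nu(K+L)$ for each fixed $L$. A
valuation is {\it simple} if it vanishes on all bodies without interior points.
The following three results can be found in \pcite{Sections 6.2--6.4}{Schn14}.

\begin{enumerate}
\item[(A)] If a polytope $P$ is a union of polytopes $P_1,\ldots,P_s$ with
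disjoint interiors, then $\nu(P)=\nu(P_1)+\cdots+\nu(P_s)$ for every simple real
valued valuation $\nu$.
\item[(B)] (McMullen \bcite{McM77}) For $\nu\in\Val_j(\R^n)$, $j\geq 1$, there is
a continuous symmetric function $\bar\nu$ on $(\K^n)^j$, Minkowski linear in each
argument, with $\nu(K)=\bar\nu(K,\ldots,K)$.
\item[(C)] (Hadwiger \bcite{Had57}) Every continuous, translation and $\SO(n)$
invariant, real valued valuation on $\K^n$, $n\geq 1$, is a linear combination of
$V_0,\ldots,V_n$. In particular, it is a multiple of volume if it is simple.
\end{enumerate}

For $n\geq 2$, let $\mathcal{H}_l^n$ be the space of spherical harmonics of degree
$l$ on $S^{n-1}$. Then
$\mathcal{P}_k^n=\mathcal{H}_0^n\oplus\cdots\oplus\mathcal{H}_k^n$ consists of the
restrictions to $S^{n-1}$ of the polynomials of degree at most $k$. For a function
or measure $\sigma$ on $S^{n-1}$, the component $\pi_l\sigma\in\mathcal{H}_l^n$ is
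determined by $(\pi_l\sigma,Y)=\int Y\,d\sigma$ for $Y\in\mathcal{H}_l^n$, where
$(\,\cdot\,,\cdot\,)$ is the $L^2$ inner product. Since
$S_1(K,\cdot)=(1+\frac{1}{n-1}\Delta_S)h(K,\cdot)$, with $\Delta_S$ the spherical
Laplacian, we have
\begin{equation} \label{s1}
\pi_lS_1(K,\cdot)=\frac{(1-l)(l+n-1)}{n-1}\,\pi_lh(K,\cdot).
\end{equation}

Put $G_n=\SO(n)$ for $n\geq 3$ and $G_2=\mathrm{O}(2)$. By Schur's lemma, a linear
map $\mathcal{H}_l^n\to\mathcal{H}_{l'}^n$ commuting with $G_n$ is zero if
$l\neq l'$ and a multiple of the identity if $l=l'$. Every spherical harmonic is a
difference of support functions, and the bodies whose support functions are finite
sums of spherical harmonics are dense in $\K^n$. Finally, the operators
\begin{equation} \label{tk}
(T_kf)(u)=c_k\int_{S^{n-1}}(1+u\cdot v)^kf(v)\,dv,
\end{equation}
normalized by $T_k1=1$, commute with rotations and map $C(S^{n-1})$ continuously
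into $\mathcal{P}_k^n$. As their kernels concentrate at $v=u$, we have $T_kf\to f$
uniformly for every $f\in C(S^{n-1})$.

\heading{Orthoschemes and zonal valuations}

In this section we prove Theorem \ref{vanish}. We denote the convex hull of points
$x_0,\ldots,x_d$ by $[x_0,\ldots,x_d]$. A simplex $[x_0,\ldots,x_d]$ is an
{\it orthoscheme} if its edge vectors $x_a-x_{a-1}$, $1\leq a\leq d$, are pairwise
orthogonal. The familiar signed decomposition of a simplex into pyramids will be
used in the following form.

\begin{lem} \label{exchange} Let $\nu$ be a simple real valued valuation on $\K^d$
and let $S$ be a simplex with $\nu(S)\neq 0$. If $p$ lies in the affine hull of a
face of $S$, then some vertex of this face can be replaced by $p$ so that $\nu$
does not vanish on the resulting simplex.
\end{lem}
{\it Proof.} Let $S=[x_0,\ldots,x_d]$ and $p=\sum\alpha_lx_l$ with
$\sum\alpha_l=1$. Replacing $x_l$ by $p$ gives the pyramid $S_l$ with apex $p$ over
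the facet $F_l$ opposite to $x_l$. A generic ray from $p$ which meets the interior
of $S$ leaves $S$ through exactly one facet $F_l$ with $\alpha_l>0$. If
$p\notin S$, it enters $S$ through exactly one facet $F_l$ with $\alpha_l<0$.
Hence the convex hull of $S$ and $p$ is dissected by the $S_l$ with $\alpha_l>0$,
and also by $S$ and the $S_l$ with $\alpha_l<0$. By (A),
\[\nu(S)=\sum_{\alpha_l>0}\nu(S_l)-\sum_{\alpha_l<0}\nu(S_l).\]
Only vertices of the given face can have $\alpha_l\neq 0$, and the claim follows.
\eop

\noindent {\it Proof of Theorem \ref{vanish}.} We use induction on $d$. By
homogeneity and translation invariance, $\nu$ vanishes on points. If $E$ is a
subspace with $0<\dim E<d$, choose a unit vector $e'\in E$ such that the
orthogonal projection of $e$ to $E$ is a multiple of $e'$. Rotations of $E$ fixing
$e'$, extended by the identity on $E^\bot$, fix $e$. Segments in $E$ orthogonal to
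$e'$ are orthogonal to $e$. Thus the restriction of $\nu$ to $E$ satisfies the
hypotheses with axis $e'$ and vanishes by induction. So $\nu$ is simple.

Assume that $\nu\neq 0$. By continuity and (A), there is a $d$-simplex $S$ with
$\nu(S)\neq 0$. After a small perturbation, the heights $x\cdot e$ of its vertices
are distinct. We now change $S$ by Lemma \ref{exchange}. Since $\nu(S)$ stays
non-zero, $S$ stays $d$-dimensional.

As long as $S$ has two vertices outside $e^\bot$, the line through them meets
$e^\bot$, and we replace one of the two by the point of intersection. This leads
to a simplex $S=[x_0,\ldots,x_d]$ with $x_1,\ldots,x_d\in e^\bot$.

Next, for $a=1,\ldots,d-1$ in turn, let $p$ be the orthogonal projection of
$x_{a-1}$ to the affine hull $A_a$ of $x_a,\ldots,x_d$. We replace one of
$x_a,\ldots,x_d$ by $p$ and renumber these vertices so that $x_a=p$. This leaves
$A_1,\ldots,A_a$ unchanged and makes $x_a-x_{a-1}$ orthogonal to $A_a$. In the
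end, the vectors $v_a=x_a-x_{a-1}$ are pairwise orthogonal and
$v_2,\ldots,v_d\in e^\bot$.

Translate this orthoscheme so that $x_0=o$. Then
\[2S=\{t_1v_1+\cdots+t_dv_d:\ 2\geq t_1\geq\cdots\geq t_d\geq 0\}.\]
The hyperplanes $t_l=1$ cut $2S$ into $d+1$ pieces. For $0\leq a\leq d$, the piece
on which $t_l\geq 1$ for $l\leq a$ and $t_l\leq 1$ for $l>a$ is
\[P_a=[x_0,\ldots,x_a]+[x_a,\ldots,x_d].\]
Both $P_0$ and $P_d$ are translates of $S$.

We claim that $\nu(P_a)=0$ for $0<a<d$. Let $F$ be the span of
$v_{a+1},\ldots,v_d$, and define a valuation on the convex bodies $C\subseteq F$
by
\[\mu(C)=\nu([x_0,\ldots,x_a]+C).\]
It is continuous, translation invariant, and simple in $F$. It is also invariant
under $\SO(F)$, because $e$ and $x_0,\ldots,x_a$ lie in $F^\bot$. By (C), $\mu$ is
a multiple of the volume in $F$. A cube in $F$ is the sum of a facet $C$ and a
segment $I$ orthogonal to it, and (\ref{hyp}) gives $\mu(C+I)=\mu(C)=0$. Thus
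$\mu=0$. Since $[x_a,\ldots,x_d]$ has a translate in $F$, the claim follows.

Now (A) yields $2^j\nu(S)=\nu(2S)=2\nu(S)$. As $j\geq 2$, this contradicts
$\nu(S)\neq 0$. \eop

\heading{Equivariant valuations and Minkowski valuations}

We first determine the equivariant valuations with values in $\mathcal{P}_k^n$ and
then turn to Minkowski valuations. Both parts rely on the well known behavior of
valuations under the addition of a segment.

\begin{lem} \label{segment} Let $\nu\in\Val_j(\R^n)$, $j\geq 1$, let $I$ be a
segment, and put $\nu_I(K)=\nu(K+I)-\nu(K)$. Then $\nu_I\in\Val_{j-1}(\R^n)$ and
\begin{equation} \label{linear}
\nu(K+tI)=\nu(K)+t\,\nu_I(K),\qquad t\geq 0.
\end{equation}
\end{lem}
{\it Proof.} We may assume that $I=[o,v]$. For $s,t\geq 0$, the bodies $K+sI$ and
$K+sv+tI$ have union $K+(s+t)I$ and intersection $K+sv$. Hence the continuous
function $t\mapsto\nu(K+tI)-\nu(K)$ is additive, which proves (\ref{linear}).
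Clearly, $\nu_I$ is a continuous, translation invariant valuation, and for $t>0$,
\[\nu_I(tK)=t^j\left(\nu(K+t^{-1}I)-\nu(K)\right)=t^{j-1}\nu_I(K).\]
\eop

Fix $k\geq 1$. For $d\geq 2$, let $\PVal_j^d$ be the vector space of continuous,
translation invariant, $G_d$ equivariant valuations
$\phi:\K^d\to\mathcal{P}_k^d$ of degree $j$. The next statement is known. It
follows from the decomposition of $\Val_j(\R^n)$ under $\SO(n)$ in \bcite{ABS} and
is closely related to Alesker's classification of tensor valuations
\bcite{Ale99}. Here we obtain it from Theorem \ref{vanish}. The argument in degree
one goes back to Schneider \bcite{Schn74}.

\begin{prop} \label{basis} For $1\leq j\leq n-1$, the $k$ valuations
\[K\mapsto\pi_lS_j(K,\cdot),\qquad 0\leq l\leq k,\ l\neq 1,\]
form a basis of $\PVal_j^n$.
\end{prop}
{\it Proof.} None of these valuations is zero. Otherwise, (\ref{steiner}) and
(\ref{s1}) would give $\pi_lh(K,\cdot)=0$ for all $K$, although every element of
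$\mathcal{H}_l^n$ is a difference of support functions. Since they take values in
mutually orthogonal spaces, they are linearly independent. It remains to show that
\begin{equation} \label{chain}
\dim\PVal_j^n\leq\dim\PVal_{j-1}^{n-1}\leq\cdots\leq\dim\PVal_1^{n-j+1}\leq k.
\end{equation}

Let $2\leq q<d$ and $I=[o,e_d]$, where $e_d$ is a unit normal of
$\R^{d-1}\subseteq\R^d$. For $\phi\in\PVal_q^d$, define
\[(R\phi)(K)=\big(\phi(K+I)-\phi(K)\big)\big|_{S^{d-2}},\qquad K\in\K^{d-1}.\]
Every element of $\mathrm{O}(d-1)$ extends to an element of $\SO(d)$, and this
extension maps $I$ to a translate of $I$. Together with Lemma \ref{segment}, this
shows that $R\phi\in\PVal_{q-1}^{d-1}$.

Suppose that $R\phi=0$ and let $e\in S^{d-1}$. The valuation $\nu(K)=\phi(K)(e)$
is zonal with axis $e$. It satisfies (\ref{hyp}), since by a rotation, a dilation,
and translations we can move the segment in (\ref{hyp}) to $[o,e_d]$ and both the
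body and the axis into $\R^{d-1}$. Theorem \ref{vanish} gives $\nu=0$. Thus the
linear map $R$ is injective, which proves all but the last inequality in
(\ref{chain}).

Finally, let $\phi\in\PVal_1^d$, $d\geq 2$. By (B), $\phi$ is Minkowski linear.
Hence
\[h(K,\cdot)-h(L,\cdot)\mapsto\phi(K)-\phi(L)\]
is a well defined linear map which commutes with $G_d$. By Schur's lemma, it acts
on each $\mathcal{H}_l^d$ as multiplication by a number $a_l$, and $a_l=0$ for
$l>k$. Translation invariance gives $a_1=0$. The remaining $k$ numbers determine
$\phi$ on all bodies whose support functions are finite sums of spherical
harmonics, and hence everywhere. So $\dim\PVal_1^d\leq k$. \eop

The following lemma, and the idea of proving it with segments, are due to
Parapatits and Schuster \bcite{PS}.

\begin{lem} \label{lambda} If $\Psi\in\MVal_m$, $m\geq 1$, then (\ref{deflambda})
defines a Minkowski valuation $\Lambda\Psi\in\MVal_{m-1}$.
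\end{lem}
{\it Proof.} For $u\in\R^n$, let $\nu_u(K)=h(\Psi K,u)$. By (B),
\[f_L(u):=\left.\frac{d}{dt}\right|_{t=0}h(\Psi(K+tL),u)=m\,\bar\nu_u(K,\ldots,K,L)\]
is continuous and Minkowski additive in $L$, and of degree $m-1$ in $K$. If $L$ is
a segment, then $f_L(u)=\lim_{t\to\infty}h(\Psi(K+tL),u)/t$ by (\ref{linear}), so
$f_L$ is sublinear. Since $B$ is a limit of finite sums of segments, $f_B$ is
sublinear too, and hence a support function.

By (B), $h(\Psi(K+tB),\cdot)$ is a polynomial of degree at most $m$ in $t$.
Therefore $f_B$ is a linear combination, with fixed coefficients, of the functions
$h(\Psi(K+tB),\cdot)$, $t=0,\ldots,m$. It follows that $\Lambda\Psi$ is a
continuous, translation invariant, $\SO(n)$ equivariant valuation. \eop

We can now prove the identity on which the inequalities rest. Its case $j=r=m$ was
first obtained in \bcite{ABS}, and the other cases in \bcite{PS,BPSW}.

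\begin{prop} \label{switch} Let $\Psi\in\MVal_m$, $1\leq m\leq n-1$, and
$0\leq j,r\leq m$. Then, for all $K,Q\in\K^n$,
\begin{equation} \label{eqswitch}
W_{n-1-r}(Q,(\Lambda^{m-j}\Psi)(K))=\frac{r!}{j!}\,W_{n-1-j}(K,(\Lambda^{m-r}\Psi)(Q)).
\end{equation}
\end{prop}
{\it Proof.} With $T_k$ as in (\ref{tk}), the map $K\mapsto T_kh(\Psi K,\cdot)$
belongs to $\PVal_m^n$. By Proposition \ref{basis}, it equals
$\sum_{l\leq k}a_{k,l}\,\pi_lS_m(K,\cdot)$ for suitable constants $a_{k,l}$. Thus
\[\int_{S^{n-1}}T_kh(\Psi K,\cdot)\,dS_m(Q,\cdot)
=\sum_{l\leq k}a_{k,l}\,\big(\pi_lS_m(K,\cdot),\pi_lS_m(Q,\cdot)\big)\]
is symmetric in $K$ and $Q$. Letting $k\to\infty$, we obtain
\[\int_{S^{n-1}}h(\Psi K,u)\,dS_m(Q,u)=\int_{S^{n-1}}h(\Psi Q,u)\,dS_m(K,u).\]
Replace $K$ by $K+sB$ and $Q$ by $Q+tB$, so that both sides become polynomials in
$s$ and $t$. Differentiate $m-j$ times in $s$ and $m-r$ times in $t$ at $s=t=0$.
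By (\ref{deflambda}) and (\ref{steiner}), the result is
\[\frac{m!}{r!}\int_{S^{n-1}}\!h((\Lambda^{m-j}\Psi)(K),\cdot)\,dS_r(Q,\cdot)
=\frac{m!}{j!}\int_{S^{n-1}}\!h((\Lambda^{m-r}\Psi)(Q),\cdot)\,dS_j(K,\cdot).\]
In view of (\ref{defw}), this is (\ref{eqswitch}). \eop

\heading{Proofs of main results}

The passage from (\ref{eqswitch}) to an inequality is Lutwak's method
\bcite{Lut93}, and the reduction of the equality cases to the first intrinsic
volume follows \bcite{BPSW}. By allowing an arbitrary body that contains the
Minkowski combination, we treat log-concavity and monotonicity at the same time.
Theorem \ref{main} is the case $M=K_\lambda$ of the following result.

\begin{theorem} \label{joint} Let $1\leq i\leq n$, $2\leq j\leq n-1$,
$\Phi\in\mathbf{M}_{j,i-1}$, and $0<\lambda<1$. If $K,L,M\in\K^n$ and $M$ contains
$K_\lambda=(1-\lambda)K+\lambda L$, then
\begin{equation} \label{eqjoint}
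V_i(\Phi M)\geq V_i(\Phi K)^{1-\lambda}V_i(\Phi L)^{\lambda}.
\end{equation}
If $\Phi$ is non-trivial and $K$ and $L$ have interior points, then equality holds
precisely when $L$ is a translate of $K$ and $M=K_\lambda$.
\end{theorem}
{\it Proof.} Write $W$ for $W_{n-i}$ and put $m=\max\{j,i-1\}$. We claim that, for
every $Q\in\K^n$,
\begin{equation} \label{key}
W(Q,\Phi M)\geq W(Q,\Phi K)^{1-\lambda}W(Q,\Phi L)^{\lambda}.
\end{equation}
If $\Phi=\Lambda^{m-j}\Psi$ with $\Psi\in\MVal_m$, then
$N=(\Lambda^{m-i+1}\Psi)(Q)$ is a convex body by Lemma \ref{lambda}. By
Proposition \ref{switch} with $r=i-1$, the function $W(Q,\Phi(\cdot))$ is a
positive multiple of $W_{n-1-j}(\,\cdot\,,N)$. So (\ref{key}) follows from the
monotonicity of mixed volumes and (\ref{genbm}). Since (\ref{key}) is preserved
under pointwise limits, it holds for all $\Phi\in\mathbf{M}_{j,i-1}$.

Now take $Q=\Phi M+\varepsilon B$ with $\varepsilon\geq 0$. Monotonicity,
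(\ref{key}), and (\ref{mink}) give
\begin{equation} \label{final}
\begin{split}
W(Q)^i&\geq W(Q,\Phi K)^{i(1-\lambda)}W(Q,\Phi L)^{i\lambda}\\
&\geq W(Q)^{i-1}W(\Phi K)^{1-\lambda}W(\Phi L)^{\lambda}.
\end{split}
\end{equation}
For $\varepsilon>0$, we may divide by $W(Q)^{i-1}$. Letting $\varepsilon\to 0$
proves (\ref{eqjoint}).

The stated conditions for equality are sufficient by translation invariance. For
the converse, let $\Phi$ be non-trivial and let $K$ and $L$ have interior points.
By (C), there is a constant $c\geq 0$ with
\begin{equation} \label{width}
V_1(\Phi C)=c\,V_j(C),\qquad C\in\K^n.
\end{equation}
If $c=0$, then every $\Phi C$ is a point, so $h(\Phi C,\cdot)\in\mathcal{H}_1^n$.
By Proposition \ref{basis} with $k=1$, these functions are also constant on
$S^{n-1}$, and $\Phi$ would be trivial. Hence $c>0$. By equivariance, $\Phi$ maps
balls of positive radius to balls of positive radius. Applying (\ref{eqjoint})
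with such a ball in place of both $K$ and $L$, we see that $V_i(\Phi C)>0$
whenever $C$ has interior points. In particular, $\Phi K$, $\Phi L$, and $\Phi M$
have dimension at least $i$.

Suppose that equality holds in (\ref{eqjoint}). We show that
\begin{equation} \label{eqv1}
V_1(\Phi M)=V_1(\Phi K)^{1-\lambda}V_1(\Phi L)^{\lambda}.
\end{equation}
For $i=1$, this is the assumption. For $i\geq 2$, equality holds throughout
(\ref{final}) with $\varepsilon=0$, and hence in both applications of
(\ref{mink}). Thus $\Phi K$ and $\Phi L$ are homothetic to $\Phi M$. The quotient
$V_1/V_i^{1/i}$ then has the same value on these three bodies, and (\ref{eqv1})
follows.

From (\ref{width}), (\ref{eqv1}), and (\ref{bm}), we obtain
\[V_j(M)=V_j(K)^{1-\lambda}V_j(L)^{\lambda}\leq V_j(K_\lambda)\leq V_j(M).\]
So equality holds in (\ref{bm}), and $L$ is a translate of $K$. Moreover, the
three numbers $W_{n-j}(K_\lambda)\leq W_{n-j}(K_\lambda,M)\leq W_{n-j}(M)$
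coincide. By the equality condition of (\ref{mink}), $M$ is homothetic to
$K_\lambda$ with ratio one. As it contains $K_\lambda$, it equals $K_\lambda$.
\eop

It remains to compare the Orlicz combination with $K_\lambda$, which we do as in
\bcite{BPSW}.

\vspace{0.3cm}

\noindent {\it Proof of Theorem \ref{orlicz}.} Let $M=K+_{\varphi,\lambda}L$. Fix
$u\in S^{n-1}$ and put $a=h(K,u)$, $b=h(L,u)$, and $s=(1-\lambda)a+\lambda b$.
Convexity gives $\varphi(t)\geq t$ for $t\geq 1$. If $\alpha$ is admissible in
(\ref{deforlicz}), then
\[\varphi(s/\alpha)\leq(1-\lambda)\varphi(a/\alpha)+\lambda\varphi(b/\alpha)\leq 1,\]
and therefore $s\leq\alpha$. Thus $M\supseteq K_\lambda$, and the inequality
follows from Theorem \ref{joint}. If $K=L$, then $M=K$ and equality holds.

Conversely, suppose that equality holds, that $\varphi$ is strictly convex, and
that $K$ and $L$ have interior points. By Theorem \ref{joint}, $M=K_\lambda$, so
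the infimum in (\ref{deforlicz}) equals $s$. If $s=0$, then $a=b=0$. If $s>0$,
then the continuity of $\varphi$ yields
\[(1-\lambda)\varphi(a/s)+\lambda\varphi(b/s)\leq 1
=\varphi\big((1-\lambda)a/s+\lambda b/s\big),\]
and strict convexity gives $a=b$. Since $u$ was arbitrary, $K=L$. \eop

\end{document}
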